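# Sub-shot-noise wide-field microscopy without the resolution trade-off

Claude

*Autonomous unpublished manuscript*

**Twin-beam microscopes image weak absorbers below the shot noise, but their advantage fades as the details approach the correlation length of the source. This letter shows theoretically that the trade-off can be removed with unseeded parametric amplifiers and an integrating camera. If the gain is high and peaked in the pupil, the noise reduction factor tends to its loss limit $1-\eta$ at every spatial frequency below the Abbe cutoff. We derive the exact noise spectrum and the optimal rate of this convergence. Sending both beams through the sample removes the penalty of the reference arm. At the efficiency $\eta=0.81$ of the first sub-shot-noise microscope, a peak gain of 7 gives a variance below 25% of the shot noise from 0.2 to 0.9 times the cutoff. The quantum limit is 19%, while optimized low-gain subtraction cannot go below 67% in the upper part of that band. With structured illumination, the quantum limit is approached up to twice the cutoff.**

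## INTRODUCTION

When a sample tolerates only a limited dose of light, the quality of its image depends on the information carried by each photon. Non-classical light raises this information above the shot-noise value, as scanning microscopes have shown [1,2]. A wide-field instrument must do the same in thousands of spatial modes at once.

Parametric down-conversion provides such modes. Following the proposal of Ref. [3] and the demonstration of Ref. [4], Samantaray et al. built a microscope in which the noise of the probe is cancelled by subtracting the image of its twin [5]. The noise reduction factor (NRF) was 0.28 at a resolution of 50 μm, but 0.8 at 5 μm, because twin photons often miss corresponding small pixels. An optimized estimator [6] later improved the resolution by up to a factor of three [7]. The trade-off has since been circumvented for phase objects [8]. For absorption, the accepted rule remains that the pixel must exceed the correlation area. High gain enlarges this area, and has therefore been expected to worsen the resolution [3,9].

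A different route is the proposal of Kolobov and Sokolov, in which a coherent plane wave is phase-locked to multimode squeezed light [10,11]. In theory it suppresses the noise over the band accessible to axial illumination. Seeded twin beams have also been studied with cameras [12]. The mechanism used below, a bright component beating with squeezed sidebands, is the one of Refs. [10,11].

In this letter we show that an unseeded amplifier can supply the bright component itself, so that the correlation area no longer limits the noise reduction. We determine how much gain is necessary and sufficient, up to a factor independent of the gain. We then go beyond the band of the axial schemes and approach the quantum limit throughout the passband of the microscope, still with intensity detection only. All results are analytical, and no experiment or simulation is reported. The proofs are in the Supplementary Information.

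## MATERIALS AND METHODS

We use scalar, quasi-monochromatic fields on a square field of view with periodic boundaries, so that transverse wavevectors lie on a lattice. Condenser and objective transmit $|\mathbf q|<K=2\pi\,\mathrm{NA}/\lambda$, and $\chi_{\mathbf q}$ is the indicator of this pupil. The camera oversamples the image and has negligible read noise. All losses are described by an efficiency $0<\eta<1$ placed after the sample.

The sample has a weak absorption $\alpha(\mathbf x)=\sum_{\mathbf k}\alpha_{\mathbf k}e^{i\mathbf k\cdot\mathbf x}$ and receives $N$ photons on average. For an estimator unbiased to first order in $\alpha$, the variance at $\alpha=0$ in shot-noise units is

$$\nu(\mathbf k)=\eta N\,\langle|\delta\alpha_{\mathbf k}|^2\rangle .\tag{1}$$

A coherent plane wave gives $\nu=1$ for $|\mathbf k|<K$. If a fraction $p_{\mathbf q}$ of the photons is incident with wavevector $\mathbf q$, the transfer function is $H(\mathbf k)=\frac12\sum_{\mathbf q}p_{\mathbf q}(\chi_{\mathbf q+\mathbf k}+\chi_{\mathbf q-\mathbf k})\le1$. Every single-pass probe, with any reference system and any measurement, obeys

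$$\nu(\mathbf k)\ge\frac{1-\eta}{H(\mathbf k)}\ge 1-\eta .\tag{2}$$

This benchmark follows from Nair's bound [13]; see also Ref. [14] for general transfer matrices.

The source produces an independent two-mode squeezed vacuum at each point of the pupil:

$$a_{\mathbf q}=c_{\mathbf q}v_{\mathbf q}+s_{\mathbf q}w_{\mathbf q}^\dagger,\qquad b_{\mathbf q}=c_{\mathbf q}w_{\mathbf q}+s_{\mathbf q}v_{\mathbf q}^\dagger .\tag{3}$$

Here $v,w$ are vacuum modes, $c_{\mathbf q}=\cosh r_{\mathbf q}$ and $s_{\mathbf q}=e^{i\theta_{\mathbf q}}\sinh r_{\mathbf q}$, with $r_{\mathbf q}=0$ outside the pupil. The mode $b_{\mathbf q}$ has wavevector $-\mathbf q$. We call $R$ the largest gain and set $n_0=\sum_{\mathbf q}\sinh^2r_{\mathbf q}$. A frame may contain any number of identical temporal modes.

Eq. (3) describes two standard arrangements [11,15]. In the first, the sample lies in the far field of a thin crystal, as in Ref. [5], and one beam is inverted. The profile $r_{\mathbf q}e^{i\theta_{\mathbf q}}$ then copies the pump amplitude. In the second, a crystal of any length is pumped by a plane wave and imaged onto the sample. Phase matching then fixes $r_{\mathbf q}$, and a phase plate sets $\theta_{\mathbf q}$.

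We consider two layouts. In the *differential* layout one beam crosses the sample and the two images are subtracted. In the *sum* layout both beams cross it, overlapped in orthogonal polarizations, and one image is recorded. Without losses, the noise spectra of the difference and of the sum, normalized to their shot noise, are exactly

$$S_\mp(\mathbf k)=\frac1{2n_0}\sum_{\mathbf q}\left|c_{\mathbf q}s_{\mathbf q+\mathbf k}\mp c_{\mathbf q+\mathbf k}s_{\mathbf q}\right|^2 .\tag{4}$$

When the phases are $0$ or $\pi$, we absorb them in the sign of $r_{\mathbf q}$, and

$$S_\mp(\mathbf k)=\frac{\sum_{\mathbf q}\sinh^2(r_{\mathbf q+\mathbf k}\mp r_{\mathbf q})}{2\sum_{\mathbf q}\sinh^2r_{\mathbf q}} .\tag{5}$$

With losses, the NRF at frequency $\mathbf k$ is $\sigma(\mathbf k)=1-\eta+\eta S_-(\mathbf k)$. The two layouts give

$$\nu_{\rm diff}=\frac{2(1-\eta+\eta S_-)}{H^2},\qquad \nu_{\rm sum}=\frac{1-\eta+\eta S_+}{H^2},\qquad H\ge1-S_\mp .\tag{6}$$

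The last inequality shows that a source with little noise also gives nearly full contrast.

Existing microscopes work at low gain. In that limit $S_-=1-\mathrm{Re}\,C$, where $C(\mathbf k)=\sum s^*_{\mathbf q}s_{\mathbf q+\mathbf k}/n_0$. An inequality of Boas and Kac [16] bounds $|C|$ for every pump shape. As a result, any estimator linear in the probe and reference images, including those of Refs. [5,7], satisfies

$$\nu(\mathbf k)\ge1-\eta^2\cos^2\frac{\pi}{\ell+1},\qquad \ell=\left\lceil \frac{2K}{|\mathbf k|}\right\rceil .\tag{7}$$

For $\eta=0.81$ this gives $\nu>0.34$ at all scales and $\nu>0.67$ for $|\mathbf k|\ge2K/3$. At low gain the trade-off therefore survives any reshaping of the pump.

## RESULTS AND DISCUSSION

In Eq. (5) the denominator grows exponentially with the peak gain. The numerator of $S_-$ grows only with the *difference* between gains a distance $\mathbf k$ apart. If that difference is always smaller than the peak gain by a fixed fraction, the ratio vanishes at high gain.

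– *Noise reduction inside one correlation area.* Take a thin crystal and a Gaussian pump, $r_{\mathbf q}=Re^{-q^2/q_0^2}$, with no limiting pupil. Then $S_-(\mathbf k)$ vanishes exponentially in $R$ at every $\mathbf k$. The NRF of square pixels of side $L$ satisfies

$$\lim_{R\to\infty}\sigma(L)=1-\eta\qquad\text{for every }L>0 .\tag{8}$$

The correlation area widens in the same limit, so it is not the scale that controls the noise. A thin crystal is not essential. For a collinearly phase-matched crystal of any length without walk-off, a plane-wave pump and a correcting phase plate give $S_-(\mathbf k)\to0$ for all $|\mathbf k|<K$, when the gain band is matched to the pupil.

– *The optimal relation between gain, resolution and noise.* Consider a band $|\mathbf k|\le\kappa<K$ whose edge contains a lattice point. Set $m=\lceil K/\kappa\rceil$ and $\rho=K-(m-1)\kappa$. Let $Q$ be the ratio of the numbers of modes in $|\mathbf q|<K$ and in $|\mathbf q|<\rho$, which tends to $(K/\rho)^2$ for a large field. Optimizing over all gain and phase profiles with gain at most $R$, we find

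$$\frac12\,\frac{\sinh^2(R/m)}{\sinh^2R}\;\le\;\inf_{\rm profiles}\ \max_{|\mathbf k|\le\kappa}S_-(\mathbf k)\;\le\;Q\,\frac{\sinh^2(R/m)}{\sinh^2R}.\tag{9}$$

The upper bound is achieved by a gain that descends from the centre of the pupil in $m$ equal steps. The excess noise thus falls as $n^{-(1-1/m)}$, where $n=\sinh^2R$ is the occupation of the brightest modes, and no profile has a better exponent.

For $\kappa=0.9K$, $\eta=0.81$ and a large field, Eq. (9) gives $\sigma\le0.27$ at $R=7$ and $\sigma\le0.20$ at $R=9$ over the entire band. The Abbe cutoff is a sharp threshold for this source, since $S_\mp\ge1/2$ for $|\mathbf k|\ge K$ at any gain.

– *Reaching the quantum limit.* The differential layout tends to $\nu=2(1-\eta)$, because photons are lost in two arms. The sum layout avoids this factor if the gain changes sign. We choose a peak $r_{\mathbf q}=R$ for $|\mathbf q|<\rho$ and a pedestal $r_{\mathbf q}=-r$ on the rest of the pupil, now with $\rho$ free. In the thin-crystal arrangement, this is a pump with a bright centre and a $\pi$ phase step.

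For $2\rho\le|\mathbf k|\le K-\rho$,

$$S_+\le\frac{\sinh^2(R-r)+\frac Q2\sinh^22r}{\sinh^2R},\qquad 1-H\le Q\,\frac{\sinh^2r}{\sinh^2R}.\tag{10}$$

With $r=R/3$, Eq. (6) gives

$$\nu_{\rm sum}=1-\eta+O(n^{-1/3})\tag{11}$$

uniformly on the band. This is the limit of Eq. (2). The exponent $1/3$ is optimal for any band containing three frequencies that add to zero.

Frequencies below $2\rho$ are covered by the speckle of the peak and need a separate exposure. If the peak is a single mode, the band includes all $0<|\mathbf k|<K$, and only the mean absorption is lost.

No seed or reference image is used, and the global pump phase drops out of Eq. (4). Spatial antibunching from shaped down-conversion is known at low gain [17]. Here the high gain makes the noise suppression complete over a wide band.

| $R$ | $r$ | Photons per peak mode | $S_+$ at most | $\nu_{\rm sum}$ at most |
|---|---|---|---|---|
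| 5 | 0.9 | $5.5\times10^3$ | 0.244 | 0.41 |
| 6 | 1.2 | $4.1\times10^4$ | 0.128 | 0.30 |
| 7 | 1.5 | $3.0\times10^5$ | 0.067 | 0.25 |
| 9 | 2.2 | $1.6\times10^7$ | 0.018 | 0.21 |

TABLE 1: Eqs. (6) and (10) for $\eta=0.81$, $\rho=K/10$ and $Q=100$. The bounds hold simultaneously for all $0.2K\le|\mathbf k|\le0.9K$. The quantum limit is 0.19.

For comparison, the NRFs of Ref. [5] correspond to $\nu=2\sigma=1.6$ at 5 μm and $0.56$ at 50 μm. The estimator of Ref. [7] turns these into $1-(1-\sigma)^2=0.96$ and $0.48$. Already at $R=6$, the sum layout is better throughout its band than low-gain subtraction can be at any resolution. At $R=7$ it needs 2.7 times fewer photons than Eq. (7) allows for $2K/3\le|\mathbf k|\le0.9K$. Occupations far above those in Table 1 have been generated [18].

– *Doubling the band.* The objective carries information up to $2K$ under oblique illumination. To reach these frequencies we combine squeezing with the phase stepping of structured illumination [19]. We use one degenerate beam whose bright mode is the fringe

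$$u(\mathbf x)=\sqrt2\cos(\mathbf q_1\cdot\mathbf x+\varphi),\qquad\varphi=0,\ \pi/2 .\tag{12}$$

This mode has gain $R$, and all other real modes of the pupil have gain $-R/3$. Such a state results from sending shaped single-mode bright squeezed vacuum [20] through a wide-angle amplifier pumped with the opposite phase. The dose is divided among the fringes $\mathbf q_1$ according to any chosen distribution $p$.

For this scheme there are estimators linear in the camera counts such that

$$\nu(\mathbf k)\longrightarrow\frac{1-\eta}{H(\mathbf k)}\qquad(R\to\infty)\tag{13}$$

simultaneously for all $\mathbf k\ne0$ with $H(\mathbf k)>0$. At $\mathbf k=\pm2\mathbf q_1$ that one fringe is discarded, which lowers $H$ by at most its share of the dose. Eq. (2) is therefore saturated by direct detection up to $2K$, twice the band of the axial seeded scheme. Eq. (13) is an asymptotic statement, and the gains of Table 1 do not apply to it.

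– *Tolerances and limits of validity.* If every $\theta_{\mathbf q}$ is wrong by at most $\phi\le\pi/2$, the bound on $S_+$ in Eq. (10) increases by

$$2\coth R\,\sinh2r\,\sin^2\phi .\tag{14}$$

The tolerance is thus set by the modest pedestal gain. For $R=7$, $r=1.5$ and $\phi=0.03$ rad, $\nu_{\rm sum}$ rises by less than 0.015.

The differential layout is more demanding, since it needs the phase to be flat to order $e^{-R}$ across the peak. Walk-off and dispersion must be controlled accordingly. The simulations of Ref. [3], which include both effects, found a deterioration at high gain. That configuration lies outside our model.

A finite contrast also couples the speckle of the peak into the band. For an objective that collects all the scattered light, Eq. (S8) gives this multiplicative noise exactly. It vanishes when the counts are weighted by the inverse transmittance, so the quantum limit is approached locally at any absorbing object. Without a preliminary image, a sufficient condition for neglecting it is an rms absorption well below $e^{-R}$.

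## CONCLUSIONS

We have shown that the trade-off between resolution and noise in twin-beam absorption microscopy is unavoidable for low-gain subtraction, and disappears at high gain with a peaked profile. The excess noise decreases with the gain at a rate whose exponent we have determined exactly. An unseeded source and an integrating camera can approach the quantum limit below the Abbe cutoff, and up to twice that cutoff with structured illumination. At the efficiency of Ref. [5], this limit is a reduction of the dose by a factor 5.3 relative to shot-noise-limited imaging. The main experimental task is to control the phase profile of a high-gain amplifier over the field of view.

# SUPPLEMENTARY INFORMATION

An overbar denotes the average over the field, $P$ is the projector on the pupil, and $\mathcal N_\rho$ is the number of modes with $|\mathbf q|<\rho$. Thus $Q=\mathcal N_K/\mathcal N_\rho$. Means and variances add over temporal modes, so we treat one such mode.

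*Quantum limit, Eq. (2).* Nair's result [13] is the following. Let channels of transmissivities $\eta_j$ be probed by any ancilla-assisted state with $N_j$ mean photons in channel $j$. Then the quantum Fisher matrix for the $\eta_j$ is at most $\mathrm{diag}\{N_j/[\eta_j(1-\eta_j)]\}$.

For $\alpha=t\,h(\mathbf x)$, the field transfer matrix is $\sqrt\eta\,(P-tPhP/2)$ to first order in $t$. In the eigenbasis of $PhP$, with eigenvalues $\lambda_j$, this is a set of loss channels with $\eta_j=\eta(1-t\lambda_j)$. The information on $t$ is therefore at most

$$\frac{\eta}{1-\eta}\,\mathrm{Tr}\,[\Gamma\,(PhP)^2],$$

where $\Gamma$ is the one-photon density matrix, with diagonal $Np_{\mathbf q}$.

The real and imaginary parts of $\alpha_{\mathbf k}$ correspond to $h=2\cos\mathbf k\cdot\mathbf x$ and $h=-2\sin\mathbf k\cdot\mathbf x$. With $E=Pe^{i\mathbf k\cdot\mathbf x}P$, the two operators $(PhP)^2$ add to $2(E^\dagger E+EE^\dagger)$. This operator is diagonal, with entries $2(\chi_{\mathbf q+\mathbf k}+\chi_{\mathbf q-\mathbf k})$. The two informations thus satisfy $F_1+F_2\le4\eta NH/(1-\eta)$. Since $\langle|\delta\alpha_{\mathbf k}|^2\rangle\ge1/F_1+1/F_2\ge4/(F_1+F_2)$, Eq. (2) follows.

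*Noise spectrum, Eqs. (4)–(6).* The Fourier components of the two photon densities are

$$n_a(\mathbf k)=\sum_{\mathbf q}a^\dagger_{\mathbf q}a_{\mathbf q+\mathbf k},\qquad n_b(\mathbf k)=\sum_{\mathbf q}b^\dagger_{\mathbf q+\mathbf k}b_{\mathbf q}.$$

The sums include the empty modes outside the pupil. All these operators commute, being functions of the photon positions. Inserting Eq. (3) and subtracting the means,

$$[\delta n_a(\mathbf k)\mp\delta n_b(\mathbf k)]\,|0\rangle=\sum_{\mathbf q}\left(c_{\mathbf q}s_{\mathbf q+\mathbf k}\mp c_{\mathbf q+\mathbf k}s_{\mathbf q}\right)v^\dagger_{\mathbf q}w^\dagger_{\mathbf q+\mathbf k}|0\rangle .\tag{S1}$$

The kets on the right are orthonormal. The squared norm divided by the shot noise $2n_0$ is Eq. (4), and different frequencies are uncorrelated. Loss removes photons independently, which changes the variance to $2n_0[\eta^2S_\mp+\eta(1-\eta)]$.

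To first order, sample and objective map $a_{\mathbf q}$ to $\chi_{\mathbf q}(a_{\mathbf q}-\frac12\sum_{\mathbf q'}\alpha_{\mathbf q-\mathbf q'}a_{\mathbf q'})$. For $\mathbf k\neq0$, the detected light that crossed the sample then has mean Fourier component $-\eta NH(\mathbf k)\alpha_{\mathbf k}$. Dividing the noise by this response gives Eq. (6), with $N=n_0$ in the differential layout and $N=2n_0$ in the sum layout.

We call each pair $(\mathbf q,\mathbf q+\mathbf k)$ a link. A link with one end outside the pupil contributes to Eq. (4) the occupation of its other end. These links alone sum to $1-H$, which proves $H\ge1-S_\mp$.

*Low gain, Eq. (7).* For $R\to0$, each detected Fourier component has variance $\eta N$, and the covariance between the two images has modulus $\eta^2N|C|$. Other frequencies are uncorrelated with these and cannot reduce the variance. The best linear estimator therefore has $\nu=(1-\eta^2|C|^2)/H^2$.

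The pupil splits into chains $\mathbf q+j\mathbf k$ of at most $\ell$ points. The adjacency matrix of a chain of $\ell$ points has largest eigenvalue $2\cos[\pi/(\ell+1)]$. On each chain, therefore,

$$\sum_j|s_j||s_{j+1}|\le\cos\frac{\pi}{\ell+1}\sum_j|s_j|^2 .$$

Summing over chains gives $|C|\le\cos[\pi/(\ell+1)]$, and hence Eq. (7).

*Natural gain profiles, Eq. (8).* Write $r_{\mathbf q}=RA(\mathbf q)$ with $A=e^{-q^2/q_0^2}$. For $\mathbf k\ne0$, let $\mu=\sup_{\mathbf q}|A(\mathbf q+\mathbf k)-A(\mathbf q)|$. The supremum is attained and $0<A\le1$, so $\mu<1$. Choose $\mu<\beta<1$. Because $\sinh y/y$ increases for $y>0$,

$$S_-\le\frac{\sinh^2(R\mu)}{\sinh^2(R\beta)}\;\frac{\sum_{\mathbf q}[A(\mathbf q+\mathbf k)-A(\mathbf q)]^2}{2\mu^2\,\#\{\mathbf q:A\ge\beta\}} .\tag{S2}$$

The first factor vanishes exponentially. The second is independent of $R$ and stays finite for a large field.

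For non-negative gains, Eq. (5) gives $S_-\le1$ and $S_-(0)=0$. The pixel NRF is $\sigma(L)=\sum_{\mathbf k}W_L(\mathbf k)\sigma(\mathbf k)$, where $W_L$ is the power spectrum of the pixel, normalized to unit sum. Dominated convergence gives Eq. (8).

For a thick crystal with a plane-wave pump, the mismatch is quadratic in $q$. The solution of Ref. [15] inside the gain band reads

$$\sinh r_{\mathbf q}=\frac{\sinh(RA)}{A},\qquad A=\sqrt{1-q^4/K^4},$$

when the edge of that band is imaged on the edge of the pupil. We set $A=0$ outside. From $\sinh y/y\le e^y$ we obtain $RA\le r_{\mathbf q}\le RA+\ln(2R+1)$.

For $|\mathbf k|<K$ we again have $\mu<1$, since $A=1$ only at the origin and $A(\mathbf k)>0$. With the phases corrected, the numerator of Eq. (5) is at most $2\mathcal N_K\sinh^2[R\mu+\ln(2R+1)]$. The denominator is bounded as in Eq. (S2), so $S_-\to0$.

*Optimal profiles, Eq. (9).* For the upper bound, set $r_{\mathbf q}=R$ for $|\mathbf q|<\rho$. For $j=1,\dots,m-1$, set $r_{\mathbf q}=R(1-j/m)$ on the ring $\rho+(j-1)\kappa\le|\mathbf q|<\rho+j\kappa$. Gains at points at most $\kappa$ apart differ by at most $R/m$, and at most $2\mathcal N_K$ links contribute. The denominator of Eq. (5) is at least $2\mathcal N_\rho\sinh^2R$. This gives the right side of Eq. (9).

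For the lower bound we allow arbitrary phases, take $r_{\mathbf q}\ge0$, and define $\zeta_{\mathbf q}=s_{\mathbf q}/c_{\mathbf q}$ in the unit disc. The hyperbolic distance $d$ on the disc obeys

$$\sinh d(\zeta,\zeta')=\frac{|\zeta-\zeta'|}{\sqrt{(1-|\zeta|^2)(1-|\zeta'|^2)}}=|cs'-c's| .\tag{S3}$$

Each term of $2n_0S_\mp$ is thus $\sinh^2d(\zeta_{\mathbf q},\pm\zeta_{\mathbf q+\mathbf k})$. Since $d(\pm\zeta_{\mathbf q},0)=r_{\mathbf q}$, this distance is at least $|r_{\mathbf q}-r_{\mathbf q+\mathbf k}|$.

Let $m=\lceil K/|\mathbf k|\rceil$. From each $\mathbf q$ in the pupil take $m$ steps, along $\mathbf k$ if $\mathbf q\cdot\mathbf k\ge0$ and along $-\mathbf k$ otherwise. The walk ends outside the pupil, so the distances on its links add to at least $r_{\mathbf q}$. By convexity, their terms add to at least $m\sinh^2(r_{\mathbf q}/m)$.

Forward and backward walks share no link, and each link belongs to at most $m$ walks. Summing over $\mathbf q$,

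$$2n_0S_\mp\ge\sum_{\mathbf q}\sinh^2(r_{\mathbf q}/m)\ge n_0\,\frac{\sinh^2(R/m)}{\sinh^2R}.\tag{S4}$$

The last step uses that $\sinh(\gamma y)/\sinh y$ is non-increasing in $y$ for $0<\gamma\le1$, because $y\coth y$ increases. Taking $|\mathbf k|=\kappa$ completes Eq. (9). Taking $m=1$ gives $S_\mp\ge1/2$ for $|\mathbf k|\ge K$.

*Sum layout, Eqs. (10), (11) and (14).* For $2\rho\le|\mathbf k|\le K-\rho$, every link with one end in the peak has its other end in the pedestal. There are $2\mathcal N_\rho$ such links, each contributing $\sinh^2(R-r)$.

Let $X$ be the number of links with both ends in the pupil. At most $X$ links lie within the pedestal, and each contributes $\sinh^22r$. The $2(\mathcal N_K-X)$ links leaving the pupil each contribute $\sinh^2r\le\frac12\sinh^22r$. These two classes add to at most $\mathcal N_K\sinh^22r$. Only pedestal photons contribute to $1-H$. With $n_0\ge\mathcal N_\rho\sinh^2R$, we obtain Eq. (10), and $r=R/3$ gives Eq. (11).

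For optimality, let $\mathbf k_1+\mathbf k_2+\mathbf k_3=0$ and consider any profile. The path

$$\zeta_{\mathbf q}\to-\zeta_{\mathbf q+\mathbf k_1}\to\zeta_{\mathbf q+\mathbf k_1+\mathbf k_2}\to-\zeta_{\mathbf q}$$

has length at least $d(\zeta_{\mathbf q},-\zeta_{\mathbf q})=2r_{\mathbf q}$. Its three steps give one term of each $S_+(\mathbf k_j)$. Convexity and summation over $\mathbf q$, as in Eq. (S4), yield

$$\frac13\sum_{j=1}^3S_+(\mathbf k_j)\ge\frac{\sinh^2(2R/3)}{2\sinh^2R}.\tag{S5}$$

The right side scales as $n^{-1/3}$.

If the phase errors at the two ends of a link differ by $\Delta$, the term for signed gains $r_1,r_2$ becomes

$$\sinh^2(r_2\mp r_1)\pm\sinh2r_1\,\sinh2r_2\,\sin^2(\Delta/2).\tag{S6}$$

For $S_+$, only the links between peak and pedestal increase, each by at most $\sinh2R\,\sinh2r\,\sin^2\phi$. This proves Eq. (14). For $S_-$, links within the peak increase by $\sinh^22R\,\sin^2(\Delta/2)$, which gives the stricter tolerance.

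*Structured illumination, Eq. (13).* Choose a real orthonormal basis $u_j$ adapted to the pupil, with $u_0=u$. Each mode is squeezed as $a_j=\cosh r_j\,v_j+\sinh r_j\,v_j^\dagger$. Here $r_0=R$, $r_j=-R/3$ for the other pupil modes, and $r_j=0$ outside.

For a bounded weight $f(\mathbf x)$, let $f_{ij}=\overline{u_ifu_j}$. The sum of $f$ over the photon positions is $\sum f_{ij}a_i^\dagger a_j$. Its fluctuation acts on the vacuum as $\frac12\sum f_{ij}\sinh(r_i+r_j)\,v_i^\dagger v_j^\dagger$, so its variance is

$$\tfrac12\sum_{i,j}|f_{ij}|^2\sinh^2(r_i+r_j).\tag{S7}$$

Suppose $f_{00}=0$. The terms joining $u$ to modes outside the pupil give $n\,\overline{|(1-P)fu|^2}$, with $n=\sinh^2R$. Every other nonzero term involves a pedestal mode. Their total is at most $\mathcal N_K\sup|f|^2\sinh^2(2R/3)=o(n)$.

Let $Z$ be the sum of $f$ over the detected photons, minus its known mean at $\alpha=0$. As $R\to\infty$, and to first order in $\alpha$ for the mean,

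$$\frac{\mathrm{Var}\,Z}{n}\to\eta^2\,\overline{|(1-P)fu|^2}+\eta(1-\eta)\,\overline{|fu|^2},\qquad \frac{\langle Z\rangle}{n}\to-\eta\,\overline{fu\,P(\alpha u)} .$$

The dose divided by $n$ tends to one.

Now set $g=P(e^{-i\mathbf k\cdot\mathbf x}u)$ and $f=gu/(u^2+\xi)-f_0$, where $\xi>0$ and the constant $f_0$ makes $f_{00}=0$. As $\xi\to0$, the constant tends to $\overline{u^2e^{-i\mathbf k\cdot\mathbf x}}$, which vanishes for $\mathbf k\ne0,\pm2\mathbf q_1$. By dominated convergence, $fu\to g$ in mean square.

Since $Pg=g$, the variance per incident photon tends to $\eta(1-\eta)\overline{|g|^2}$ and the response to $-\eta\,\overline{g\,\alpha u}$. Define $H_1=\frac12(\chi_{\mathbf q_1+\mathbf k}+\chi_{\mathbf q_1-\mathbf k})$. Expanding the cosine gives $\overline{|g|^2}=H_1$ and

$$gu=e^{-i\mathbf k\cdot\mathbf x}\left[H_1+\tfrac12\chi_{\mathbf q_1-\mathbf k}\,e^{2i(\mathbf q_1\cdot\mathbf x+\varphi)}+\tfrac12\chi_{\mathbf q_1+\mathbf k}\,e^{-2i(\mathbf q_1\cdot\mathbf x+\varphi)}\right].$$

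The last two terms cancel between $\varphi=0$ and $\varphi=\pi/2$. For $\mathbf q_1=0$ we use $u=1$, with the same result.

Adding $Z$ over all exposures gives the response $-\eta NH\alpha_{\mathbf k}$ and the variance $\eta(1-\eta)NH$. This is Eq. (13), with $\xi$ taken to zero sufficiently slowly as $R$ grows. The same frames serve for every $\mathbf k$.

Before the limit there is a vanishing cross-talk with the finitely many other frequencies to which the image responds. An auxiliary exposure with incoherent light filling the pupil estimates all of them, and can be used to subtract it exactly. Its share of the dose is taken to zero more slowly than the squared cross-talk, which leaves the limit unchanged.

*Finite contrast.* Consider the sum layout with an objective that collects all transmitted light. Let $\tau(\mathbf x)>0$ be the transmittance and $\tilde\tau$ a preliminary estimate, which may be 1. Define $\epsilon=1-\tau/\tilde\tau$. For $\mathbf k\neq0$,

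$$\hat\epsilon_{\mathbf k}=-\frac1N\sum_{\rm detected}\frac{e^{-i\mathbf k\cdot\mathbf x}}{\eta\tilde\tau(\mathbf x)}$$

is exactly unbiased for $\epsilon_{\mathbf k}$. A photon incident at $\mathbf x$ is detected with probability $\eta\tau(\mathbf x)$. Conditioning on the incident positions and using Eq. (S1),

$$N\,\mathrm{Var}\,\hat\epsilon_{\mathbf k}=(1-\bar\epsilon)^2S_+(\mathbf k)+\sum_{\mathbf k'\ne\mathbf k}|\epsilon_{\mathbf k-\mathbf k'}|^2S_+(\mathbf k')+\overline{\frac{1-\epsilon}{\eta\tilde\tau}-(1-\epsilon)^2}.\tag{S8}$$

The middle term is the multiplicative noise. Eq. (4) gives $S_+\le2\cosh^2R$, so this term is at most $2\cosh^2R\;\overline{\epsilon^2}$.

For $\tilde\tau=\tau$, Eq. (S8) reduces to $S_+(\mathbf k)+\overline{(1-\eta\tau)/(\eta\tau)}$. The second term is Nair's bound [13] for uniform illumination and arbitrarily fine pixels. The first vanishes on the band by Eq. (10).
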